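\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{n-1}}
\def\haus{\mathcal{H}^{n-1}}
\def\KG{\mathcal{K}^n_\Gamma}
\def\LL{\mathcal{L}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}
\def\diam{\operatorname{diam}}

\begin{document}

\title[Beyond the logarithmic inequality for the principal frequency]
{Beyond the logarithmic Brunn-Minkowski inequality for the principal frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For volume and torsional rigidity, the scale of $L_p$ Brunn-Minkowski inequalities ends at the logarithmic case $p=0$. We prove that for the principal Dirichlet eigenvalue it continues down to $p=-2$, and no further. The result holds in every dimension for convex bodies sharing $n$ independent mirror symmetries, in particular for unconditional bodies, and we characterize the equality cases. In this class we then solve the $L_p$ Minkowski problem for the eigenvalue, with existence and uniqueness for every nondegenerate measure and every $p>-2$. Finally, we consider stones eroded in discrete time by the power $\beta$ of the variational Gauss curvature, with an arbitrary symmetric anisotropy. Their ultimate shape does not depend on the initial one if $1/3\le\beta<1$, while it may do so if $\beta<1/3$.
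\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is about how far the Brunn-Minkowski inequality of Brascamp and Lieb \cite{BL} for the principal Dirichlet eigenvalue $\lambda_1$ can be strengthened in the presence of symmetries. Given convex bodies $K,L\subset\R^n$ with positive support functions $h_K,h_L$, their $L_p$ combination is
\[
(1-t)\cdot K+_p t\cdot L:=\Big\{x\in\R^n\ :\ x\cdot\xi\le\big((1-t)h_K(\xi)^p+t\,h_L(\xi)^p\big)^{1/p}\quad\forall\xi\in\Sp\Big\},
\]
where the geometric mean is understood for $p=0$. Let $F$ be a shape functional which is homogeneous of degree $d\neq0$, with $J:=F^{1/d}$ increasing under inclusion. We say that $F$ satisfies the {\it $L_p$ Brunn-Minkowski inequality} on a class of bodies if, in that class,
\begin{equation}\label{f:LpBM}
J(K)=J(L)=1\quad\Rightarrow\quad J\big((1-t)\cdot K+_p t\cdot L\big)\ge1\qquad\forall t\in[0,1].
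\end{equation}
The classical inequalities for volume, torsional rigidity, Newtonian capacity and $\lambda_1$ correspond to $p=1$ (see \cite{Col}). The statement gets stronger as $p$ decreases.

For volume, B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ} conjectured the case $p=0$ for centrally symmetric bodies, and proved it in the plane. It was obtained for unconditional bodies in \cite{Sar}, and for bodies sharing $n$ independent mirror symmetries by B\"or\"oczky-Kalantzopoulos \cite{BK}. A proof of the full conjecture has appeared in \cite{OAI}, followed by an extension to centred bodies \cite{LSX}. The scale ends there. For every $p<0$, inequality \eqref{f:LpBM} fails for two coordinate boxes, and uniqueness fails in the associated Minkowski problem (see e.g.\ \cite{LLL}).

For variational energies, the case $p=0$ was proposed by Crasta-Fragal\`a \cite{CF1}. They introduced analogues of Firey's model of worn stones \cite{Fi}, whose ultimate shapes have a prescribed {\it cone variational measure}, and they asked whether this measure determines the body. For $\lambda_1$, it is defined by
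\begin{equation}\label{f:measures}
\sigma_K:=h_K\,\mu_K,\qquad \mu_K:=(\nu_K)_\sharp\big(|\nabla u_K|^2\,\haus|_{\partial K}\big),
\end{equation}
where $\nu_K$ is the Gauss map and $u_K$ is the positive eigenfunction with unit $L^2$ norm. After related work in \cite{Hu,FP}, Liu-Lu-Sun \cite{LLS} deduced from \cite{OAI} the logarithmic inequality for torsion and for $\lambda_1$, and solved the corresponding even Minkowski problems. For capacity the inequality is false \cite{CF2}. To our knowledge, no inequality with $p<0$ is available for any of these energies, even for unconditional bodies in the plane.

\medskip
We show that the logarithmic inequality is not the endpoint for the eigenvalue. Theorem \ref{t:main} states that, if $K$ and $L$ share $n$ independent mirror symmetries, then
\begin{equation}\label{f:main}
\lambda_1\big((1-t)\cdot K+_{-2}t\cdot L\big)\le(1-t)\lambda_1(K)+t\,\lambda_1(L).
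\end{equation}
In other words, {\it $\lambda_1$ is a convex function of $h_K^{-2}$}. The corresponding Minkowski-type inequality is
\begin{equation}\label{f:mink}
\lambda_1(L)\ge\frac12\int_{\Sp}\Big(\frac{h_K}{h_L}\Big)^2d\sigma_K .
\end{equation}
Equality holds exactly when $L$ is obtained from $K$ by dilating the factors of an orthogonal product, possibly with a single factor. Thus coordinate boxes, which rule out negative exponents for volume, give equality in \eqref{f:main} and show that $-2$ is optimal. The symmetry assumption is the one of \cite{BK}. It covers unconditional bodies, as well as bodies with the symmetries of any regular polytope, including the simplex. We do not know whether \eqref{f:main} holds for all centrally symmetric bodies (see Remark \ref{r:open}).

In Theorem \ref{t:problem} we deduce that, for every $p>-2$, the map $K\mapsto h_K^{1-p}\mu_K$ is a bijection from the bodies with the given symmetries onto the measures with the same symmetries which are not concentrated on a great subsphere. For $p<-2$ injectivity fails, even with smooth positive data.

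This has a consequence for worn stones. Let $G$ be the Gauss curvature and $f$ a positive weight on the sphere, and consider the erosion law
\begin{equation}\label{f:flow}
\frac{\partial h}{\partial t}=-\Big(f\,\frac{G}{|\nabla u|^2}\Big)^{\beta}.
\end{equation}
For $\beta=1$ this is, up to a normalization, the model of \cite{CF1,CF2}. Its self-similar solutions solve the above Minkowski problem with $p=1-1/\beta$. In Theorem \ref{t:flow} we discretize time as in \cite{CF2}, and we find that the threshold for the uniqueness of the ultimate shape is $\beta=1/3$ in every dimension.

\medskip
Since \eqref{f:main} has no counterpart for volume, we do not obtain it by a transfer principle, and we make no use of \cite{OAI}. We replace the Dirichlet condition by a convex potential, and we describe the variation of the ground state density by a gradient velocity field $\nabla w$. A third order Bochner identity then produces the term $\tr(H(D^2w)^2)$, where $H=-D^2\log u\ge0$, with coefficient $3$. Mirror symmetry shows that each copy of this term lowers the exponent $p$ by one, which leads from $p=1$ to $p=-2$.

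The approach to such inequalities through second variations and Bochner formulas comes from \cite{CFM,KM}. Decompositions of the identity adapted to reflections are used in \cite{BC}. For unconditional bodies, our auxiliary vector field \eqref{f:Z} is the acceleration of the coordinatewise geometric mean which appears in \cite{CFM,Sar}.

\bigskip
{\bf Outline of the paper.} Section \ref{sec:prel} collects representation formulas and facts on mirror symmetries. Section \ref{sec:smooth} contains the main computation, in the setting of Schr\"odinger operators. In Section \ref{sec:bodies} we pass to convex bodies and settle the equality cases. The Minkowski problem and the erosion process are treated in Sections \ref{sec:problem} and \ref{sec:flow}. Section \ref{sec:final} discusses the limits of the results.

\section{Mirror symmetries and representation formulas}\label{sec:prel}

Let $n\ge2$, and let $\mathcal K^n$ be the class of convex bodies in $\R^n$ containing the origin in their interior. We write $d\xi$ for the spherical Lebesgue measure, $S_K$ for the surface area measure of $K$, and $P_E$ for the orthogonal projection onto a subspace $E$. The Wulff shape of a positive function $g\in\mathcal C(\Sp)$ is
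\[
[g]:=\{x\in\R^n\ :\ x\cdot\xi\le g(\xi)\quad\forall\xi\in\Sp\},
\]
so that $h_{[g]}\le g$ and $[h_K]=K$.

We use the following known facts, for which we refer to \cite[Section 7]{Je}, \cite[Section 2]{CF1} and \cite[Proposition 7]{CF2}. The number $\lambda_1(K)$, the function $u_K\in L^2(\R^n)$ (extended by zero) and the measure $\mu_K$ (in the weak$^*$ sense) are continuous under Hausdorff convergence in $\mathcal K^n$. The total mass of $\sigma_K$ is $2\lambda_1(K)$. If $\psi\in\mathcal C(\Sp)$ and $g_t=h_K+t\psi+o(t)$ uniformly, then
\begin{equation}\label{f:hadamard}
\frac{d}{dt}\lambda_1([g_t])\Big|_{t=0}=-\int_{\Sp}\psi\,d\mu_K
\end{equation}
(the remainder $o(t)$ is harmless by monotonicity and homogeneity).

Almost every point of $\partial K$ admits an inner tangent ball, so $|\nabla u_K|>0$ $\haus$-a.e.\ by Hopf's lemma. Hence $\mu_K$ and $S_K$ have the same null sets. A convex body is the intersection of its supporting half-spaces at regular boundary points, whose normals belong to $\supp S_K$ (see \cite{Sch}). Therefore
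\begin{equation}\label{f:support}
K=\{x\in\R^n\ :\ x\cdot\xi\le h_K(\xi)\quad\forall\xi\in\supp\mu_K\}.
\end{equation}
We also need Rellich's identity: for every orthogonal projection $P$,
\begin{equation}\label{f:rellich}
2\int_K|P\nabla u_K|^2\,dx=\int_{\partial K}|\nabla u_K|^2\,(Px\cdot\nu_K)\,d\haus .
\end{equation}
Since $u=u_K$ belongs to $H^2({\rm int}\,K)$ by convexity, this follows from the divergence theorem applied to $2(Px\cdot\nabla u)\nabla u-(|\nabla u|^2-\lambda_1(K)u^2)Px$.

\begin{definition}[mirror groups]\label{d:mirror}
Let $\Gamma$ be a closed subgroup of $O(n)$. A unit vector $\alpha$ is a {\it mirror normal} if the reflection $R_\alpha x:=x-2(x\cdot\alpha)\alpha$ belongs to $\Gamma$. We call $\Gamma$ a {\it mirror group} if it has $n$ linearly independent mirror normals. We denote by $\KG$ the class of $\Gamma$-invariant bodies in $\mathcal K^n$.
\end{definition}

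From now on $\Gamma$ is a mirror group, $dg$ is its Haar probability measure, and {\it invariant} means $\Gamma$-invariant. The only invariant vector is $0$, so invariant bodies have their centroid at the origin.

\begin{proposition}\label{p:mirror}
There is an orthogonal decomposition $\R^n=E_1\oplus\dots\oplus E_N$ into invariant subspaces, with projections $P_i:=P_{E_i}$, such that:
\begin{itemize}
\item[(a)] every symmetric matrix commuting with $\Gamma$ is a linear combination of the $P_i$;
\item[(b)] there is a finite positive measure $\omega$, concentrated on the mirror normals lying in $\bigcup_iE_i$, with $\int\alpha\otimes\alpha\,d\omega(\alpha)=I$;
\item[(c)] if $K\in\KG$ and $E$ is a sum of some of the $E_i$, then $P_EK\subseteq K$;
\item[(d)] if $K_j\in\KG$ and $\diam P_iK_j\to+\infty$, then $h_{K_j}(\xi)\to+\infty$ whenever $P_i\xi\ne0$.
\end{itemize}
Moreover,
\begin{equation}\label{f:inradius}
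\lambda_1(K)\ge\frac{\pi^2}{(n+1)^2(\min h_K)^2}\qquad\forall K\in\KG .
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be independent mirror normals, and let $E_i$ be the span of the orbit $\Gamma\alpha_i$, which consists of mirror normals. A symmetric matrix commuting with $\Gamma$ commutes with $R_{\alpha_i}$. So it has $\alpha_i$ as an eigenvector, and it is scalar on $E_i$. Applying this to the projections $P_{E_j}$, we see that any two of these subspaces are equal or orthogonal. After discarding repetitions we get the decomposition and (a). By (a), the nonzero matrix $\int_\Gamma g\alpha_i\otimes g\alpha_i\,dg$ is a positive multiple of $P_i$, which gives (b).

Let $E$ be as in (c). The vectors $\alpha_j$ lying in $E^\perp$ span $E^\perp$. Hence $P_Ex$ is the average of $x$ under the closed group generated by their reflections, and (c) follows. The John ellipsoid of $P_iK_j$ in $E_i$ is invariant, so by (a) it is a centred ball. It lies in $K_j$ and has radius at least $\diam(P_iK_j)/(2n)$, whence (d).

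Finally, since $K$ is centred, $h_K(-\xi)\le n\,h_K(\xi)$. Thus $K$ lies in a slab of width $(n+1)\min h_K$, which gives \eqref{f:inradius}.
\end{proof}

\section{Convexity results for smooth potentials}\label{sec:smooth}

Fix a convex function $\Psi\in\mathcal C^\infty(\R)$ which vanishes on $(-\infty,1]$, is positive on $(1,+\infty)$, and satisfies $\Psi''=1$ near $+\infty$. Let $s_0,s_1\in\mathcal C(\Sp)$ be positive and invariant, and set $s_t:=(1-t)s_0+ts_1$. For $k\ge1$ and $t\in[0,1]$, consider the potential
\begin{equation}\label{f:V}
V_t(x):=k\int_{\Sp}s_t(\xi)\,\Psi\big(\sqrt{s_t(\xi)}\;x\cdot\xi\big)\,d\xi .
\end{equation}
It is smooth, convex, invariant and nonnegative, and it vanishes exactly on $[s_t^{-1/2}]$. Moreover $V_t\ge k(c|x|^2-C)$, with positive constants independent of $k$ and $t$.

Let $\lambda(t)$ be the first eigenvalue of $-\Delta+V_t$ on $\R^n$. Let $u_t>0$ be the eigenfunction with unit $L^2$ norm, and set $\rho_t:=u_t^2\,dx$. A dot denotes differentiation in $t$, and we omit the index $t$ when it is fixed. We set
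\[
F:=-\log u,\qquad H:=D^2F,\qquad \LL:=\Delta-2\nabla F\cdot\nabla .
\]
The function $F$ is smooth and invariant. It is convex by \cite[Section 6]{BL}, so that $H\ge0$. The operator $\LL$ satisfies $\int g\,\LL w\,d\rho=-\int\nabla g\cdot\nabla w\,d\rho$ if $g$ or $w$ has compact support. Being log-concave, $\rho$ has finite moments of all orders and satisfies, with a universal constant $C_0$, the Poincar\'e inequality
\begin{equation}\label{f:poincare}
{\rm Var}_\rho(g)\le C_0\Big(\int|x|^2d\rho\Big)\int|\nabla g|^2d\rho\qquad\forall g\in H^1(\rho)
\end{equation}
(see \cite{Bob}). Here $H^1(\rho)$ is the space of $g\in L^2(\rho)$ with $|\nabla g|\in L^2(\rho)$. By truncation and mollification, $\mathcal C_c^\infty(\R^n)$ is dense in it.

\begin{theorem}\label{t:smooth}
The function $\lambda$ is of class $\mathcal C^2$ and convex on $[0,1]$. More precisely, for every $t$ there are invariant functions $w_j\in\mathcal C_c^\infty(\R^n)$ such that
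\begin{equation}\label{f:remainder}
\LL w_j\to-2\,\frac{\dot u}{u}\quad\text{in }L^2(\rho)\qquad\text{and}\qquad
\limsup_j\int|D^3w_j|^2\,d\rho\le2\,\ddot\lambda(t).
\end{equation}
\end{theorem}

The proof rests on three propositions. The first one is an integrated formula for the third iterated gradient of $\LL$, in the sense of \cite{Led}. It also expresses the second variation of the Fisher information along transport; for such computations in dimension one, see \cite{CS}.

\begin{proposition}\label{p:bochner}
Let $w\in\mathcal C_c^\infty(\R^n)$, and set $Y:=\nabla w$, $B:=D^2w$. Then
\begin{equation}\label{f:bochner}
\frac12\int|\nabla\LL w|^2d\rho=\int\Big(D^2V\,Y\cdot Y+3\tr(HB^2)+\frac12|D^3w|^2\Big)d\rho .
\end{equation}
\end{proposition}

\begin{proof}
We let $\LL$ act componentwise. For smooth $g$ we have $\nabla\LL g=\LL\nabla g-2H\nabla g$. The eigenvalue equation reads $V=\lambda+|\nabla F|^2-\Delta F$, and by differentiation
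\begin{equation}\label{f:DV}
\nabla V=-\LL\nabla F,\qquad D^2V=2H^2-\LL H .
\end{equation}
Set $\Theta:=\int\sum_{i,j,l}F_{ijl}\,w_{ij}\,w_l\,d\rho$, where indices denote partial derivatives. Bochner's formula $\int(\LL g)^2d\rho=\int(|D^2g|^2+2H\nabla g\cdot\nabla g)\,d\rho$, applied to the components of $Y$, gives
\[
\int|\LL Y|^2d\rho=\int\big(|D^3w|^2+2\tr(HB^2)\big)d\rho .
\]
Integrating by parts, and using \eqref{f:DV} in the second line, we also have
\begin{align*}
-\int\LL Y\cdot HY\,d\rho&=\int\sum_{i,j,l}w_{ij}\,\partial_j(F_{il}w_l)\,d\rho=\int\tr(HB^2)\,d\rho+\Theta,\\
\int D^2V\,Y\cdot Y\,d\rho&=\int\Big(2|HY|^2+\sum_{i,j,l}F_{ijl}\,\partial_j(w_iw_l)\Big)d\rho=2\int|HY|^2d\rho+2\Theta .
\end{align*}
Inserting these three identities into $|\nabla\LL w|^2=|\LL Y|^2-4\LL Y\cdot HY+4|HY|^2$, we obtain \eqref{f:bochner}.
\end{proof}

Now let $w\in\mathcal C_c^\infty(\R^n)$ be invariant, and let $\alpha$ be a mirror normal. Then $Y\cdot\alpha$ vanishes on $\alpha^\perp$. Hence the quotient
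\[
r_\alpha(x):=\frac{Y(x)\cdot\alpha}{x\cdot\alpha}=\int_0^1B\big(x-\tau(x\cdot\alpha)\alpha\big)\alpha\cdot\alpha\,d\tau
\]
is smooth, and is supported in $\supp w$. By Proposition \ref{p:mirror} (b),
\[
x=\int(x\cdot\alpha)\,\alpha\,d\omega(\alpha),\qquad Y=\int r_\alpha\,(x\cdot\alpha)\,\alpha\,d\omega(\alpha).
\]
We introduce a third vector field,
\begin{equation}\label{f:Z}
Z:=\int r_\alpha^2\,(x\cdot\alpha)\,\alpha\,d\omega(\alpha).
\end{equation}
In the unconditional case its components are $Z_i=Y_i^2/x_i$.

\begin{proposition}\label{p:Z}
Let $w\in\mathcal C_c^\infty(\R^n)$ be invariant. Then
\begin{equation}\label{f:hardy}
\int\nabla V\cdot Z\,d\rho\le\int\tr(HB^2)\,d\rho .
\end{equation}
Moreover, for every smooth convex invariant function $\psi$ and every $a\in\R$,
\begin{equation}\label{f:square}
\nabla\psi\cdot\big(a^2x+2aY+Z\big)\ge0\qquad\text{in }\R^n .
\end{equation}
\end{proposition}

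\begin{proof}
Differentiating the identity $r_\alpha\,(x\cdot\alpha)=Y\cdot\alpha$, we get $(x\cdot\alpha)\nabla r_\alpha=B\alpha-r_\alpha\alpha$. Thus
\[
\nabla\big(r_\alpha^2\,(x\cdot\alpha)\big)=2r_\alpha B\alpha-r_\alpha^2\alpha .
\]
Since $H(B\alpha-r_\alpha\alpha)\cdot(B\alpha-r_\alpha\alpha)\ge0$, it follows that
\[
\tr(H\,DZ)=\int H\alpha\cdot\big(2r_\alpha B\alpha-r_\alpha^2\alpha\big)\,d\omega\le\int HB\alpha\cdot B\alpha\,d\omega=\tr(HB^2).
\]
By the first identity in \eqref{f:DV}, we have $\int\nabla V\cdot Z\,d\rho=\int\tr(H\,DZ)\,d\rho$. This proves \eqref{f:hardy}.

The left-hand side of \eqref{f:square} equals
\[
\int(a+r_\alpha)^2\,(x\cdot\alpha)\,(\nabla\psi\cdot\alpha)\,d\omega(\alpha).
\]
On each line parallel to $\alpha$, the function $\psi$ is convex and even in $x\cdot\alpha$. Hence $(x\cdot\alpha)(\nabla\psi\cdot\alpha)\ge0$.
\end{proof}

\begin{proposition}\label{p:density}
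Let $\varphi\in H^1(\rho)$ be invariant, with zero mean. Then there are invariant functions $w_j\in\mathcal C_c^\infty(\R^n)$ such that $\LL w_j\to\varphi$ in $H^1(\rho)$.
\end{proposition}

\begin{proof}
By \eqref{f:poincare}, the functions of $H^1(\rho)$ with zero mean form a Hilbert space with norm $\|\nabla g\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\rho)$. Let $g$ be orthogonal in this space to $\LL w$ for all $w\in\mathcal C_c^\infty(\R^n)$. Then $\LL^2g=0$ in the sense of distributions. So $g$ is smooth, and $v:=\LL g$ solves $\LL v=0$.

Take a smooth cut-off function $0\le\eta\le1$ with $|\nabla\eta|\le\delta$. Caccioppoli's inequality gives $\|\eta^4\nabla v\|_2\le2\|v\nabla\eta^4\|_2\le8\delta\|\eta^2v\|_2$. Therefore
\[
\|\eta^2v\|_2^2=-\int\nabla(\eta^4v)\cdot\nabla g\,d\rho\le12\,\delta\,\|\eta^2v\|_2\,\|\nabla g\|_2 .
\]
Letting $\eta\to1$ and $\delta\to0$, we get $v=0$. Thus $\nabla g$ is orthogonal to the gradient of every test function, and $g=0$ by density.

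This proves the statement without the invariance of $w_j$. Since $\LL$ commutes with $\Gamma$, it remains to average $w_j$ over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
We first express $\ddot\lambda$ in terms of an arbitrary test function $w$. Then we estimate the resulting expression by means of Propositions \ref{p:bochner} and \ref{p:Z}.

\medskip
{\it -- Second variation.}
The space $X:=\{v\in H^1(\R^n):|x|v\in L^2(\R^n)\}$ is compactly embedded in $L^2(\R^n)$. The first three $t$-derivatives of $V_t$ are bounded by a multiple of $1+|x|^2$. So $t\mapsto-\Delta+V_t$ is a $\mathcal C^2$ family of bounded operators from $X$ to its dual. Since the first eigenvalue is simple, the implicit function theorem shows that $t\mapsto(\lambda(t),u_t)\in\R\times X$ is of class $\mathcal C^2$. Moreover,
\[
\dot\lambda=\int\dot V\,d\rho,\qquad(-\Delta+V-\lambda)\dot u=-(\dot V-\dot\lambda)u,\qquad\int u\dot u\,dx=0 .
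\]
The identity $\int(|\nabla v|^2+(V-\lambda)v^2)\,dx=\int|\nabla(v/u)|^2d\rho$ holds for test functions, and by density for all $v\in X$. Hence $\varphi:=-2\dot u/u$ belongs to $H^1(\rho)$. It is invariant, has zero mean, and satisfies
\[
-\LL\varphi=2(\dot V-\dot\lambda),\qquad
\ddot\lambda=\int\ddot V\,d\rho+2\int\dot Vu\dot u\,dx=\int\ddot V\,d\rho-\frac12\int|\nabla\varphi|^2d\rho .
\]
For $w\in\mathcal C_c^\infty(\R^n)$ and $Y=\nabla w$, two integrations by parts give
\[
-\int\nabla\varphi\cdot\nabla\LL w\,d\rho=-2\int(\dot V-\dot\lambda)\LL w\,d\rho=2\int\nabla\dot V\cdot Y\,d\rho .
\]
Consequently,
\[
\ddot\lambda+\frac12\int|\nabla(\varphi-\LL w)|^2d\rho=\int\Big(\ddot V+2\nabla\dot V\cdot Y+\frac12|\nabla\LL w|^2\Big)d\rho .
\]
If $w$ is invariant, by \eqref{f:bochner} and \eqref{f:hardy} we infer that
\begin{equation}\label{f:second}
\ddot\lambda+\frac12\int|\nabla(\varphi-\LL w)|^2d\rho\ge\int\Big(Q(V)+\frac12|D^3w|^2\Big)d\rho,
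\end{equation}
where
\[
Q(V):=\ddot V+2\nabla\dot V\cdot Y+D^2V\,Y\cdot Y+3\nabla V\cdot Z .
\]

\medskip
{\it -- Positivity of $Q(V)$.}
Since $s_t$ is invariant, we have $V_t=\int_{\Sp}\psi_{t,\xi}\,d\xi$, with
\[
\psi_{t,\xi}(x):=s_t(\xi)\,\Phi_\xi\big(\sqrt{s_t(\xi)}\,x\big),\qquad\Phi_\xi(y):=k\int_\Gamma\Psi(y\cdot g\xi)\,dg .
\]
Fix $\xi$. The function $\psi=\psi_{t,\xi}$ is smooth, convex and invariant. Set $a:=\dot s_t(\xi)/(2s_t(\xi))$. As $s_t$ is affine in $t$, we have $\dot a=-2a^2$. By the chain rule, $\dot\psi=a(2\psi+x\cdot\nabla\psi)$, and then
\[
\nabla\dot\psi=a\big(3\nabla\psi+D^2\psi\,x\big),\qquad\ddot\psi=a^2\big(3\,x\cdot\nabla\psi+D^2\psi\,x\cdot x\big).
\]
It follows that
\[
Q(\psi)=D^2\psi\,(Y+ax)\cdot(Y+ax)+3\,\nabla\psi\cdot\big(a^2x+2aY+Z\big).
\]
This is nonnegative by convexity and \eqref{f:square}. Integrating in $\xi$, we obtain $Q(V)\ge0$.

\medskip
{\it -- Conclusion.}
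Insert into \eqref{f:second} the functions $w_j$ given by Proposition \ref{p:density}, and let $j\to+\infty$. This yields \eqref{f:remainder}, and in particular $\ddot\lambda\ge0$.
\end{proof}

\section{Sharp inequalities for convex bodies}\label{sec:bodies}

We now turn to the Dirichlet problem. No regularity is assumed on the bodies.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a mirror group, let $K,L\in\KG$, and let $t\in(0,1)$. Then
\[
\lambda_1\big((1-t)\cdot K+_{-2}t\cdot L\big)\le(1-t)\lambda_1(K)+t\,\lambda_1(L)
\]
and
\[
\lambda_1(L)\ge\frac12\int_{\Sp}\Big(\frac{h_K}{h_L}\Big)^2d\sigma_K .
\]
Equality holds in either inequality if and only if there exist an orthogonal decomposition $\R^n=U_1\oplus\dots\oplus U_m$, with $m\ge1$, convex bodies $C_l\subset U_l$, and numbers $c_l>0$, such that
\begin{equation}\label{f:product}
K=C_1\times\dots\times C_m,\qquad L=c_1C_1\times\dots\times c_mC_m .
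\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem \ref{t:smooth} with $s_0=h_K^{-2}$ and $s_1=h_L^{-2}$, and we let $k\to+\infty$. We display the dependence on $k$ by a superscript, and we set
\[
K_t:=[s_t^{-1/2}]=(1-t)\cdot K+_{-2}t\cdot L,\qquad\ell(t):=\lambda_1(K_t).
\]

\medskip
{\it -- The inequalities.}
Using $u_{K_t}$ as a test function, we get $\lambda^k(t)\le\ell(t)$. Hence the functions $u_t^k$ are bounded in $X$, and
\begin{equation}\label{f:tight}
\int V_t^1\,(u_t^k)^2\,dx\le\frac{\ell(t)}{k}.
\end{equation}
Any of their limit points in $L^2$ is nonnegative, has unit norm, and vanishes outside $K_t$. So it belongs to $H_0^1({\rm int}\,K_t)$. By lower semicontinuity of the Dirichlet integral, $\lambda^k(t)\to\ell(t)$ and $u_t^k\to u_{K_t}$ in $L^2(\R^n)$. By \eqref{f:tight}, the second moments of $\rho_t^k$ converge as well.

Thus $\ell$ is convex, which gives \eqref{f:main}. By \eqref{f:hadamard},
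\[
\ell'(0^+)=\frac12\int_{\Sp}h_K^3(s_1-s_0)\,d\mu_K=\frac12\int_{\Sp}\Big(\frac{h_K}{h_L}\Big)^2d\sigma_K-\lambda_1(K).
\]
So \eqref{f:mink} is the inequality $\ell'(0^+)\le\ell(1)-\ell(0)$. In both cases, equality holds if and only if $\ell$ is affine on $[0,1]$.

\medskip
{\it -- Products give equality.}
Assume \eqref{f:product}. Then $u_K$ is the product of the functions $u_{C_l}$, and $\sigma_K$ is concentrated on $\bigcup_lU_l$. By \eqref{f:rellich}, it gives mass $2\lambda_1(C_l)$ to $U_l\cap\Sp$, where $h_L=c_lh_K$. Both sides of \eqref{f:mink} are therefore equal to $\sum_lc_l^{-2}\lambda_1(C_l)$.

\medskip
{\it -- Equality makes the eigenfunctions linear images of each other.}
Assume that $\ell$ is affine, and fix $0<t_0<t_1<1$. The convex functions $\lambda^k$ converge to $\ell$, so their derivatives converge on $(0,1)$ to the slope of $\ell$. Hence
\begin{equation}\label{f:vanish}
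\lim_k\int_{t_0}^{t_1}\ddot\lambda^k(t)\,dt=0 .
\end{equation}
We normalize the measure $\rho=\rho_t^k$ by means of the matrix
\[
A=A_t^k:=\sum_{i=1}^Nq_i^{-1/2}P_i,\qquad q_i:=\int|P_ix|^2d\rho .
\]
Below, $C$ denotes constants independent of $k$ and $t$. We have $q_i\le C$ by \eqref{f:tight}, and $q_i\ge1/C$ by Heisenberg's inequality $4q_i\int|\nabla u|^2dx\ge1$.

Let $w_j$ be as in \eqref{f:remainder}. The symmetric matrix $\int D^2w_j\,d\rho$ commutes with $\Gamma$, so it has the form $\sum_ib_{ij}P_i$. Set
\[
W_j:=\nabla w_j-\sum_ib_{ij}P_ix .
\]
The mean of $DW_j$ vanishes by construction, and the mean of $W_j$ vanishes because it is an invariant vector. Applying \eqref{f:poincare} twice, and then \eqref{f:remainder}, we get
\begin{equation}\label{f:W}
\limsup_j\|W_j\|_{L^2(\rho)}\le C\,(\ddot\lambda^k)^{1/2}.
\end{equation}
By \eqref{f:remainder}, every smooth $g$ with at most quadratic growth satisfies
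\[
\frac{d}{dt}\int g\,d\rho=-\lim_j\int g\,\LL w_j\,d\rho=\lim_j\int\nabla g\cdot\nabla w_j\,d\rho .
\]
Taking $g=|P_ix|^2$ and using \eqref{f:W}, we find $\limsup_j|b_{ij}-\dot q_i/(2q_i)|\le C(\ddot\lambda^k)^{1/2}$. Then, for $\chi\in\mathcal C_c^\infty(\R^n)$,
\begin{align*}
\Big|\frac{d}{dt}\int\chi(Ax)\,d\rho\Big|
&=\lim_j\Big|\int\nabla\chi(Ax)\cdot A\Big(W_j+\sum_i\Big(b_{ij}-\frac{\dot q_i}{2q_i}\Big)P_ix\Big)d\rho\Big|\\
&\le C\,\|\nabla\chi\|_\infty\,(\ddot\lambda^k)^{1/2}.
\end{align*}
We integrate over $[t_0,t_1]$ and let $k\to+\infty$. By \eqref{f:vanish}, the image of $u_{K_t}^2dx$ under its normalizing matrix does not depend on $t\in(0,1)$. By continuity, the same holds on $[0,1]$. Comparing $t=0$ and $t=1$, we obtain a matrix $T=\sum_i\tau_iP_i$, with $\tau_i>0$, such that
\[
L=TK,\qquad u_L(Tx)=(\det T)^{-1/2}u_K(x).
\]
In particular,
\begin{equation}\label{f:linear}
\lambda_1(L)=\sum_i\tau_i^{-2}\int_K|P_i\nabla u_K|^2dx .
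\end{equation}

\medskip
{\it -- Equality forces a product.}
Let $x\in\partial K$ have a unique normal $\nu$. For every mirror normal $\alpha$ we have $R_\alpha x\cdot\nu\le x\cdot\nu$, that is, $(x\cdot\alpha)(\nu\cdot\alpha)\ge0$. Thus the numbers
\begin{equation}\label{f:weights}
\gamma_i(x):=\frac{P_ix\cdot\nu}{h_K(\nu)}=\frac1{h_K(\nu)}\int_{E_i\cap\Sp}(x\cdot\alpha)(\nu\cdot\alpha)\,d\omega(\alpha)
\end{equation}
are nonnegative, with sum $1$. Since $h_L(\nu)\ge Tx\cdot\nu$, Jensen's inequality gives
\begin{equation}\label{f:jensen}
\Big(\frac{h_K(\nu)}{h_L(\nu)}\Big)^2\le\Big(\sum_i\gamma_i\tau_i\Big)^{-2}\le\sum_i\gamma_i\tau_i^{-2}.
\end{equation}
We integrate over $\partial K$ against $\frac12h_K(\nu)|\nabla u_K|^2d\haus$. The left-hand side gives $\lambda_1(L)$ by assumption. So does the right-hand side, by \eqref{f:rellich} and \eqref{f:linear}. Hence \eqref{f:jensen} is an equality almost everywhere, and at almost every $x$ all indices with $\gamma_i(x)>0$ have the same value of $\tau_i$.

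Each set $\partial K\cap\alpha^\perp$ is $\haus$-negligible. So, by Fubini's theorem, almost every $x\in\partial K$ satisfies $x\cdot\alpha\ne0$ for $\omega$-a.e.\ $\alpha$. At such a point, by \eqref{f:weights}, $\gamma_i(x)=0$ implies $P_i\nu=0$. Therefore $\nu$ is an eigenvector of $T$ at almost every $x$.

If $U_1,\dots,U_m$ are the eigenspaces of $T$, we have shown that $\supp\mu_K\subseteq\bigcup_lU_l$. By \eqref{f:support}, $K$ is a product of convex bodies $C_l\subset U_l$. Since $L=TK$, we obtain \eqref{f:product}.
\end{proof}

Set $\overline\sigma_K:=\sigma_K/(2\lambda_1(K))$, which is a probability measure.

\begin{corollary}\label{c:p}
For every $p\ge-2$, the eigenvalue $\lambda_1$ satisfies the $L_p$ Brunn-Minkowski inequality \eqref{f:LpBM} on $\KG$. Moreover, with the geometric mean for $p=0$,
\begin{equation}\label{f:pmink}
\Big(\int_{\Sp}\Big(\frac{h_L}{h_K}\Big)^pd\overline\sigma_K\Big)^{1/p}\ge\Big(\frac{\lambda_1(K)}{\lambda_1(L)}\Big)^{1/2}\qquad\forall K,L\in\KG .
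\end{equation}
For every $p<-2$, both inequalities fail for coordinate boxes.
\end{corollary}

\begin{proof}
For $p=-2$ this is Theorem \ref{t:main}, and for $p>-2$ it follows from the monotonicity of power means.

Let $p<-2$, $K=[-1,1]^n$ and $L=\prod_i[-c_i,c_i]\ne K$, with $\sum_ic_i^{-2}=n$. Then $\lambda_1(K)=\lambda_1(L)=n\pi^2/4$. The left-hand side of \eqref{f:pmink} is $(\frac1n\sum_ic_i^p)^{1/p}<1$. Moreover, $\frac12\cdot K+_p\frac12\cdot L$ is contained in the box with half-sides $d_i:=((1+c_i^p)/2)^{1/p}$. Its eigenvalue is larger than $n\pi^2/4$, because $\sum_id_i^{-2}>\sum_i(1+c_i^{-2})/2=n$.
\end{proof}

\section{Existence and rigidity in the Minkowski problem}\label{sec:problem}

Given $p\in\R$ and a finite positive measure $\mathfrak m$ on $\Sp$, we look for a body $K\in\KG$ such that
\begin{equation}\label{f:problem}
h_K^{1-p}\mu_K=\mathfrak m .
\end{equation}
For $p=0$ this prescribes the cone eigenvalue measure, and the case of even data is solved in \cite{LLS}. The left-hand side is homogeneous of degree $-2-p$ under dilations of $K$.

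\begin{theorem}\label{t:problem}
Let $\Gamma$ be a mirror group.
\begin{itemize}
\item[(i)] Let $p>-2$. Then \eqref{f:problem} has a solution in $\KG$ if and only if $\mathfrak m$ is invariant and is not concentrated on a great subsphere. The solution is unique in $\KG$.
\item[(ii)] Let $p=-2$. Then $K,L\in\KG$ solve \eqref{f:problem} for the same $\mathfrak m$ if and only if they are related by \eqref{f:product}.
\item[(iii)] Let $p<-2$. Then there is a smooth positive unconditional function $f$ such that \eqref{f:problem}, with $\mathfrak m=f\,d\xi$, has two unconditional solutions which are not dilates of each other.
\end{itemize}
\end{theorem}

For $p<0$ and a positive invariant function $f\in\mathcal C(\Sp)$, we introduce the entropy
\begin{equation}\label{f:entropy}
\mathcal E(g):=\Big(\int_{\Sp}g^pf\,d\xi\Big)^{1/p},\qquad g\in\mathcal C(\Sp),\ g\ge0,
\end{equation}
with $\mathcal E(g)=0$ if the integral is infinite. It is increasing, $1$-homogeneous, and superadditive by the reverse Minkowski inequality. For every $b>0$,
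\begin{equation}\label{f:compact}
\{K\in\KG\ :\ \lambda_1(K)\le1,\ \mathcal E(h_K)\le b\}\quad\text{is compact}.
\end{equation}
Indeed, these bodies contain a fixed centred ball by \eqref{f:inradius}. If they were not uniformly bounded, Proposition \ref{p:mirror} (d) would give a sequence with $h_{K_j}\to+\infty$ almost everywhere. Then $\mathcal E(h_{K_j})\to+\infty$ by dominated convergence. So \eqref{f:compact} follows from Blaschke's selection theorem.

\begin{proof}[Proof of Theorem \ref{t:problem}]
(i) The conditions on $\mathfrak m$ are necessary, because $\mu_K$ is invariant and has the same null sets as $S_K$. Assume that they hold. Set $e_p(r):=r^p/p$ for $p\ne0$ and $e_0(r):=\log r$, and consider on $\KG$ the functional
\[
\mathcal G(K):=\lambda_1(K)+\int_{\Sp}e_p(h_K)\,d\mathfrak m .
\]

\medskip
{\it -- Uniqueness.}
Let $K$ and $L$ be solutions, and set $r:=h_L/h_K$. Since $\sigma_K=h_K^p\mathfrak m$, inequality \eqref{f:mink} gives
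\[
\mathcal G(L)-\mathcal G(K)\ge\int_{\Sp}\Big(\frac{r^{-2}-1}{2}+e_p(r)-e_p(1)\Big)d\sigma_K .
\]
As a function of $r$, the integrand has derivative $r^{p-1}-r^{-3}$. Since $p>-2$, it is nonnegative and vanishes only at $r=1$. Exchanging $K$ and $L$, we get $\mathcal G(K)=\mathcal G(L)$. Hence $h_K=h_L$ on $\supp\mathfrak m=\supp\mu_K=\supp\mu_L$, and $K=L$ by \eqref{f:support}.

\medskip
{\it -- Existence.}
By \eqref{f:inradius} and since $p>-2$, the functional $\mathcal G$ is bounded from below, and tends to $+\infty$ as $\min h_K\to0$. So the bodies of a minimizing sequence $\{K_j\}$ contain a fixed centred ball. Up to a subsequence, each $\diam P_iK_j$ either stays bounded or diverges. Let $E$ be the sum of the subspaces $E_i$ of the second kind.

Suppose that $E\ne\{0\}$. By Proposition \ref{p:mirror} (d), $h_{K_j}\to+\infty$ on $\Sp\setminus E^\perp$, and this set has measure $\delta>0$ with respect to $\mathfrak m$. If $p\ge0$, Fatou's lemma gives $\mathcal G(K_j)\to+\infty$, a contradiction.

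Let $-2<p<0$. We may assume that $P_{E^\perp}K_j$ converges to a convex body $C$ of $E^\perp$; if $E=\R^n$, we set $C=\{0\}$ and $\lambda_1(C)=0$. Since $K_j\subset P_{E^\perp}K_j\times E$, we have $\lambda_1(K_j)\ge\lambda_1(P_{E^\perp}K_j)$. Hence, by dominated convergence,
\[
\inf\mathcal G\ge\mathcal G_\infty:=\lambda_1(C)+\frac1p\int_{\Sp\cap E^\perp}h_C^p\,d\mathfrak m .
\]
Let $B_E$ be the unit ball of $E$. For large $R$, the support function of $C\times RB_E\in\KG$ is at most $2R$, and it agrees with $h_C$ on $E^\perp$. Therefore
\[
\mathcal G(C\times RB_E)\le\mathcal G_\infty+\lambda_1(B_E)\,R^{-2}-\frac{\delta}{|p|}(2R)^p .
\]
As $p>-2$, this is smaller than $\mathcal G_\infty$ for large $R$, again a contradiction.

Thus $\{K_j\}$ is bounded, and a subsequence converges to a minimizer $K$. Let $\psi\in\mathcal C(\Sp)$ be invariant. Since $h_{[g]}\le g$ and $e_p$ is increasing, the function
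\[
t\mapsto\lambda_1([h_K+t\psi])+\int_{\Sp}e_p(h_K+t\psi)\,d\mathfrak m
\]
has a minimum at $t=0$. By \eqref{f:hadamard}, $\int\psi\,d\mu_K=\int\psi\,h_K^{p-1}d\mathfrak m$. Both measures are invariant, so they coincide.

\medskip
(ii) If $h_K^3\mu_K=h_L^3\mu_L$, integrating $h_L^{-2}$ gives equality in \eqref{f:mink}, and \eqref{f:product} follows. Conversely, under \eqref{f:product} we have $h_K^3\mu_K=\sum_lh_{C_l}^3\mu_{C_l}$, and each term is unchanged by a dilation of $C_l$.

\medskip
(iii) Let $\Gamma$ be generated by the coordinate reflections. By Corollary \ref{c:p}, inequality \eqref{f:pmink} fails for a cube and a box $L$. By continuity, it still fails when the cube is replaced by a nearby smooth body $K\in\KG$ with positive curvature. By Hopf's lemma, $h_K^{1-p}\mu_K=f\,d\xi$ with $f$ smooth and positive. With this $f$ in \eqref{f:entropy}, the failure of \eqref{f:pmink} reads
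\[
\mathcal E(h_L)\,\lambda_1(L)^{1/2}<\mathcal E(h_K)\,\lambda_1(K)^{1/2}.
\]
By \eqref{f:compact}, this scale invariant product attains its minimum over $\KG$ at some body $M$, which is not a dilate of $K$. Taking variations as in (i), we find $h_M^{1-p}\mu_M=cf\,d\xi$ for some $c>0$. Since $p\ne-2$, after a dilation we have $c=1$.
\end{proof}

\section{Ultimate shapes of worn stones}\label{sec:flow}

Let $\beta\in(0,1)$, set $p:=1-1/\beta<0$, and let $f\in\mathcal C(\Sp)$ be positive and invariant. The self-similar solutions of \eqref{f:flow} correspond to the bodies satisfying
\begin{equation}\label{f:soliton}
h_K^{1-p}\mu_K=cf\,d\xi\quad\text{for some }c>0,\qquad\lambda_1(K)=1 .
\end{equation}
We do not address the existence of solutions to the parabolic problem \eqref{f:flow}. We adapt instead the implicit time discretization introduced in \cite{CF2} for $\beta=1$.

Fix a time step $\theta\in(0,1)$ and a stone $K_0\in\KG$ with $\lambda_1(K_0)=1$. We call {\it discrete flow} a sequence $\{K_j\}$ in which $K_{j+1}$ solves
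\begin{equation}\label{f:scheme}
v_j:=\max\Big\{\mathcal E\big(h_{K_j}-(1-\theta)h_L\big)\ :\ L\in\KG,\ \lambda_1(L)\le1,\ (1-\theta)L\subseteq K_j\Big\}.
\end{equation}
Here $(1-\theta)K_{j+1}$ is the eroded stone, and $K_{j+1}$ is its rescaled copy. The definition is motivated by the formal optimality condition
\[
h_{K_j}-(1-\theta)h_{K_{j+1}}=c_j\Big(f\,\frac{G_{K_{j+1}}}{|\nabla u_{K_{j+1}}|^2}\Big)^\beta,
\]
which is an implicit Euler step for \eqref{f:flow}.

\begin{theorem}\label{t:flow}
For every $K_0$ as above a discrete flow exists, and every discrete flow satisfies $\lambda_1(K_j)=1$ for all $j$. Moreover:
\begin{itemize}
\item[(i)] if $1/3\le\beta<1$, problem \eqref{f:soliton} has exactly one solution in $\KG$, and every discrete flow converges to it in Hausdorff distance;
\item[(ii)] if $0<\beta<1/3$, there exist a smooth positive unconditional weight $f$ and two unconditional stones with discrete flows converging to different shapes.
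\end{itemize}
\end{theorem}

\begin{proof}
The admissible set in \eqref{f:scheme} contains $K_j$, and it is compact by \eqref{f:inradius}. By Fatou's lemma, $\mathcal E$ is upper semicontinuous. So a maximizer exists, and $v_j\ge\theta\,\mathcal E(h_{K_j})>0$. A maximizer has eigenvalue $1$, since otherwise a slightly smaller dilate would give a larger value.

By superadditivity, $\mathcal E(h_{K_j})\ge v_j+(1-\theta)\mathcal E(h_{K_{j+1}})$. Hence
\begin{equation}\label{f:dissipation}
0\le v_j-\theta\,\mathcal E(h_{K_j})\le(1-\theta)\big(\mathcal E(h_{K_j})-\mathcal E(h_{K_{j+1}})\big).
\end{equation}
Thus the entropy does not increase, and $v_j-\theta\,\mathcal E(h_{K_j})\to0$. By \eqref{f:compact}, the flow is relatively compact.

We claim that every limit point $K$ solves \eqref{f:soliton}. Given an invariant function $\psi\in\mathcal C(\Sp)$, set
\[
g_t:=\lambda_1([h_K+t\psi])^{1/2}\,(h_K+t\psi),
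\]
so that $g_0=h_K$ and $\lambda_1([g_t])=1$. For small $|t|$ we have $(1-\theta)g_t<h_K$. Then $[g_t]$ is admissible in \eqref{f:scheme} for all large $j$ in a subsequence converging to $K$, and $v_j\ge\mathcal E(h_{K_j}-(1-\theta)g_t)$. Passing to the limit,
\[
\mathcal E\big(h_K-(1-\theta)g_t\big)\le\theta\,\mathcal E(h_K),
\]
with equality at $t=0$. We differentiate at $t=0$ by means of \eqref{f:hadamard}, and we find
\[
\int_{\Sp}\psi\,h_K^{p-1}f\,d\xi=\frac12\Big(\int_{\Sp}h_K^pf\,d\xi\Big)\int_{\Sp}\psi\,d\mu_K .
\]
This proves the claim.

\smallskip
(i) It remains to show that \eqref{f:soliton} has at most one solution in $\KG$. If $\beta>1/3$, then $p>-2$. By Theorem \ref{t:problem} (i), two solutions are dilates of each other, so they coincide.

If $\beta=1/3$, let $K,L$ be solutions with constants $c_K,c_L$. By \eqref{f:mink},
\[
c_K\int_{\Sp}h_L^{-2}f\,d\xi\le2\lambda_1(L)=c_L\int_{\Sp}h_L^{-2}f\,d\xi .
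\]
Exchanging $K$ and $L$, we get $c_K=c_L$, so \eqref{f:product} holds by Theorem \ref{t:problem} (ii). Since $\mu_K$ has full support, the product has a single factor, and $K=L$.

\smallskip
(ii) Let $K$ solve \eqref{f:soliton}, and let $L$ be admissible in \eqref{f:scheme} for $K_j=K$. By the reverse H\"older inequality, for every continuous $g\ge0$,
\[
\mathcal E(g)\le\mathcal E(h_K)^{1-p}\int_{\Sp}g\,h_K^{p-1}f\,d\xi=\frac{\mathcal E(h_K)}2\int_{\Sp}g\,d\mu_K .
\]
By \eqref{f:pmink} with exponent $1$, we have $\int h_L\,d\mu_K\ge2=\int h_K\,d\mu_K$. Taking $g=h_K-(1-\theta)h_L$, we get $\mathcal E(g)\le\theta\,\mathcal E(h_K)$. Hence the constant sequence $K_j=K$ is a discrete flow. Since $p<-2$, it suffices to apply this to the two bodies of Theorem \ref{t:problem} (iii), rescaled to have eigenvalue $1$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\begin{remark}
Among the three energies considered in \cite{CF1}, only the eigenvalue admits negative exponents on unconditional bodies. For capacity, already $p=0$ fails \cite{CF2}. For the torsional rigidity $\mathcal T$, consider for simplicity the rectangles $R(a,b):=[-a,a]\times[-b,b]$, which satisfy $\mathcal T(R(a,b))\sim\frac43a^3b$ as $a/b\to0$. Choose $b_\varepsilon\to1/8$ so that $K=R(\varepsilon,1)$ and $L=R(2\varepsilon,b_\varepsilon)$ have the same torsion. Let $M_p$ denote the power mean with equal weights. Then, for every $p<0$,
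\[
\limsup_{\varepsilon\to0}\frac{\mathcal T\big(\frac12\cdot K+_p\frac12\cdot L\big)}{\mathcal T(K)}\le M_p(1,2)^3\,M_p(1,1/8)<1 .
\]
\end{remark}

\begin{remark}\label{r:open}
We conjecture that \eqref{f:main} holds for all centrally symmetric convex bodies, but we have not proved this, even for parallelograms. Proposition \ref{p:bochner} needs no symmetry. What is missing is a substitute for the field $Z$.

The conjecture would unify two results which at present have unrelated proofs. One is the logarithmic inequality for $\lambda_1$ \cite{LLS}, which depends on \cite{OAI}. The other is
\[
\lambda_1(K\cap L)\le\lambda_1(K)+\lambda_1(L),
\]
the spectral consequence of the Gaussian correlation inequality \cite{Roy} (see the discussion in \cite{FP}). Indeed, $K\cap L$ contains the Wulff shape of $(h_K^{-2}+h_L^{-2})^{-1/2}$. By \eqref{f:main} and homogeneity, the eigenvalue of the latter would be at most $\lambda_1(K)+\lambda_1(L)$.
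\end{remark}

\end{document}
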